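# A short proof of the maximum-degree bound for the pushable chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bensmail, Das, Nandi, Paul, Pierron, Sen and Sopena proved that, for $\Delta\ge 29$, the largest pushable chromatic number of a connected oriented graph of maximum degree $\Delta$ lies between $2^{\Delta/2-1}$ and $(\Delta-3)(\Delta-1)2^{\Delta-1}+2$. We give a short proof from a greedy labelling, an Euler tour and one union bound. The proof does not need connectivity, and it lowers the base of the upper bound from $2$ to the golden ratio. A variant shows that the true base is $\sqrt2$, for both the pushable and the oriented chromatic number.

## 1. Introduction

An *oriented graph* is an orientation of a finite simple graph. A *homomorphism* $G\to H$ is a map on vertices that sends arcs to arcs. The *oriented chromatic number* $\chi_o(G)$ is the least order of an oriented graph $H$ with $G\to H$.

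To *push* a vertex is to reverse all arcs incident with it. The *pushable chromatic number* $\chi_p(G)$ is the least value of $\chi_o(G')$ over all $G'$ obtained from $G$ by pushing vertices. Klostermeyer and MacGillivray [8] introduced it and showed that
$$\chi_p(G)\le\chi_o(G)\le 2\chi_p(G).\tag{1}$$
For the second inequality, add to each colour a bit recording whether the vertex was pushed, and reverse the arcs of the target between colours with different bits.

Write $\chi_p(\mathcal G^c_\Delta)$ and $\chi_o(\mathcal G^c_\Delta)$ for the maxima over connected oriented graphs of maximum degree $\Delta$. We reprove the main theorem of [1].

**Theorem A** ([1, Theorem 1.2]). *For every $\Delta\ge29$,*
$$2^{\Delta/2-1}\le\chi_p(\mathcal G^c_\Delta)\le(\Delta-3)(\Delta-1)2^{\Delta-1}+2.$$

We also recover its companion for $\chi_o$ [1, Theorem 1.3]. The separate results of [1] on subcubic graphs and on maximum average degree are not treated here.

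### Previous results

Kostochka, Sopena and Zhu [9] proved that the largest oriented chromatic number at maximum degree $\Delta$ lies between $2^{\Delta/2}$ and $2\Delta^22^\Delta$. The proof in [1] adapts their method. So does the work of Clow and Stacho [3], who obtained $\chi_o\le(\ln2+o(1))\Delta^22^\Delta$ for connected graphs and $\chi_o\le(2\ln2+o(1))\Delta^22^\Delta$ for all graphs. In July 2026, Clow [2] lists the latter as the best general bound in terms of $\Delta$. I know of no earlier bound $O(C^\Delta)$ with $C<2$ for either parameter.

The proofs for connected graphs in [1] and [3] have the same four parts:

1. a binomial tail estimate, showing that in a random tournament every orientation pattern on $\Delta-1$ vertices is realised many times;
2. a lemma transferring this property to smaller sets;
3. an inductive embedding into the tournament, with an invariant that protects the vertices not yet embedded;
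4. a separate repair for regular graphs, which uses connectivity and costs two more colours.

### What is new

Throughout, $\Delta\ge2$ and
$$\varphi=\frac{1+\sqrt5}{2},\qquad k=\binom{\Delta+1}{2}+1,\qquad L=2\Delta\ln(\Delta+1),\qquad [k]=\{1,\dots,k\}.$$

**Theorem 1.** *Every oriented graph $G$ of maximum degree at most $\Delta$ satisfies*
$$\chi_p(G)\le k\,\lceil L\varphi^{\Delta+1}\rceil=O(1.62^\Delta).$$

This implies the upper bound of Theorem A for every $\Delta\ge29$. The proof needs no tail estimate, no extension property of tournaments, no degeneracy ordering and no special case for regular graphs. The target is defined by a one-line rule. After a greedy labelling and an Euler tour, each vertex chooses its image without regard to the choices of the others.

Sections 2 and 3 contain the whole proof of Theorem A. The only outside result they use is the existence of Euler tours. Section 4 is a supplement, not needed for Theorem A, which shows that the lower bound has the correct exponent.

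**Theorem 2.** *Let $d=\Delta/2+\sqrt{\Delta\ln(2\Delta)}$. Every oriented graph $G$ of maximum degree at most $\Delta$ satisfies $\chi_p(G)\le 2k\lceil L2^d\rceil$. Consequently, both $\chi_p(\mathcal G^c_\Delta)$ and $\chi_o(\mathcal G^c_\Delta)$ equal $2^{(1/2+o(1))\Delta}$.*

### Sources of the ideas

The labellings in Step 1 are known as 2-dipath colourings and have been used to bound $\chi_o$ before; see [3] and its references. Giving edges to their ends in a balanced way, and the rule in Step 4, are adapted from a construction of Guśpiel and Gutowski [5] for edge-coloured graphs. There, a vertex records exactly which labels it is responsible for, which here would cost $2^{\Theta(\Delta\log\Delta)}$ colours.

The new point is that a vertex only needs *some* set separating two short lists of labels, and that a suitably biased random set does this with probability at least $\varphi^{-\Delta-1}$. The union bound that then produces a small family of sets is standard; compare Kleitman and Spencer [7].

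## 2. Proof of Theorem 1

**Step 1: labels.** We push some vertices and choose labels $c:V(G)\to[k]$ so that

$(\ast)$ the two ends of every directed path with one or two arcs have different labels.

Treat the vertices one at a time. The current vertex $u$ has $2k$ options: a label, and whether to be pushed. Each neighbour already treated excludes two options. Each path $uvw$ of the underlying graph with $w$ already treated excludes one option, because pushing $u$ changes whether this path is directed, while pushing $v$ does not. So at most $2\Delta+\Delta(\Delta-1)<2k$ options are excluded, and one remains.

From now on $G$ denotes the pushed graph.

**Step 2: two lists at each vertex.** Call an arc $u\to v$ *rising* if $c(u)<c(v)$, and *falling* otherwise. Give each falling arc to one of its ends, so that a vertex incident with $b$ falling arcs receives at most $\lceil b/2\rceil$ of them.

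To do this, take the undirected graph formed by the falling arcs and join a new vertex to its vertices of odd degree. Follow an Euler tour of each component, and give each edge to the end from which it is traversed.

For each vertex $v$, put
$$Y_v=\{c(u): u\text{ is joined to }v\text{ by a rising arc}\},$$
$$Z_v=\{c(u): u\text{ is joined to }v\text{ by a falling arc given to }v\}.$$
If two neighbours of $v$ have the same label, then by $(\ast)$ their arcs both enter $v$ or both leave $v$. So these arcs both rise or both fall. Hence $Y_v\cap Z_v=\emptyset$. Also, if $v$ is incident with $b$ falling arcs, then
$$|Y_v|+2|Z_v|\le(\Delta-b)+2\lceil b/2\rceil\le\Delta+1.$$

**Step 3: a few sets separate all the lists.** Say that a set $S\subseteq[k]$ *fits* $v$ if $Y_v\subseteq S$ and $Z_v\cap S=\emptyset$. Form a random set $S$ by including each label independently with probability $p=1/\varphi$. Since $1-p=p^2$, it fits $v$ with probability
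$$p^{|Y_v|}(1-p)^{|Z_v|}=p^{|Y_v|+2|Z_v|}\ge\varphi^{-\Delta-1}.$$
Let $\mathcal S$ consist of $m=\lceil L\varphi^{\Delta+1}\rceil$ independent such sets. The probability that none of them fits $v$ is at most
$$(1-\varphi^{-\Delta-1})^m<e^{-L}.$$

This event depends on $v$ only through the pair $(Y_v,Z_v)$. Such a pair can be written as a string of $\Delta$ symbols from $\{0,\pm1,\dots,\pm k\}$: list $Y_v$ with plus signs, list $Z_v$ with minus signs, and pad with zeros. So the number of distinct pairs is at most
$$(2k+1)^\Delta=(\Delta^2+\Delta+3)^\Delta\le(\Delta+1)^{2\Delta}=e^L.$$
By the union bound, we can fix $\mathcal S$ so that every vertex $v$ is fitted by some $S_v\in\mathcal S$.

**Step 4: the target.** Let $H$ have vertex set $[k]\times\mathcal S$. For $i<j$, join $(i,S)$ and $(j,T)$ by one arc, as follows:
$$(i,S)\to(j,T)\quad\text{if } j\in S\text{ and } i\in T,\qquad\qquad (j,T)\to(i,S)\quad\text{otherwise.}$$
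Then $H$ is an oriented graph with at most $km$ vertices.

We claim that $v\mapsto(c(v),S_v)$ is a homomorphism $G\to H$. Consider an arc with ends $u$ and $v$.

- If it rises, then $c(v)\in Y_u\subseteq S_u$ and $c(u)\in Y_v\subseteq S_v$. So the arc of $H$ between the images also goes from the smaller label to the larger.
- If it falls, it was given to one of its ends, say $u$. Then $c(v)\in Z_u$, so $c(v)\notin S_u$. So the arc of $H$ between the images also goes from the larger label to the smaller.

This proves Theorem 1. ∎

## 3. Proof of Theorem A

**Upper bound.** Let $\Delta\ge29$. We bound the two factors in Theorem 1.

First, $k\le\frac23(\Delta-3)(\Delta-1)$, since this rearranges to $\Delta^2-19\Delta+6\ge0$.

Second, $L\varphi^{\Delta+1}\le3\cdot2^{\Delta-2}$. For $\Delta=29$, using $\ln 30<3.41$ and $\varphi^{10}<125$, we have
$$58\ln 30\cdot\varphi^{30}<200\cdot(2\cdot10^6)<3\cdot2^{27}.$$
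When $\Delta$ increases by one, the right side doubles. The left side grows by a factor of at most $(1+1/\Delta)^2\varphi<2$, because $\ln(\Delta+1)/\Delta$ is decreasing.

Since $3\cdot 2^{\Delta-2}$ is an integer, Theorem 1 gives
$$\chi_p(G)\le\tfrac23(\Delta-3)(\Delta-1)\cdot3\cdot2^{\Delta-2}=(\Delta-3)(\Delta-1)2^{\Delta-1}.$$

**Lower bound.** This is the counting argument of [9], with pushes added. Let $q=\chi_p(\mathcal G^c_\Delta)$, which is finite by Theorem 1.

There are connected $\Delta$-regular graphs of arbitrarily large order $n$. For example, take two copies of $\mathbb Z_r$ with $r\ge\Delta$, and join $x$ in the first copy to $x,x+1,\dots,x+\Delta-1$ in the second.

Each of the $2^{\Delta n/2}$ orientations of such a graph is determined by an oriented graph on $[q]$, a map from the vertices to $[q]$, and a set of pushed vertices. Therefore
$$2^{\Delta n/2}\le3^{q^2}(2q)^n.$$
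Taking $n$th roots and letting $n\to\infty$ gives $q\ge2^{\Delta/2-1}$. ∎

The same count without pushes, together with (1) and the upper bound above, gives
$$2^{\Delta/2}\le\chi_o(\mathcal G^c_\Delta)\le(\Delta-3)(\Delta-1)2^{\Delta}\qquad(\Delta\ge29).$$
This contains [1, Theorem 1.3].

## 4. Supplement: proof of Theorem 2

In Section 2, a rising arc constrains both of its ends. With one more bit per vertex, every arc can be made to constrain only one end. We use two standard facts.

- **Hoeffding's inequality** [6]. The probability of more than $\Delta/2+t$ heads in at most $\Delta$ independent fair coin tosses is at most $e^{-2t^2/\Delta}$, for $t>0$.
- **The Lovász Local Lemma** [4]. Suppose that each of finitely many events has probability at most $1/(4D)$, where $D\ge1$, and is mutually independent of all but at most $D$ of the others. Then with positive probability none of them occurs.

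Push and label $G$ as in Step 1. Give each vertex $v$ an independent uniform bit $\theta(v)$. The *owner* of an arc is its end with the smaller label if the two ends have equal bits, and its end with the larger label otherwise.

Conditional on $\theta(v)$, the vertex $v$ owns each incident arc independently with probability $1/2$. By Hoeffding's inequality, it owns more than $d$ arcs with probability at most $1/(4\Delta^2)$. This event depends only on the bits of $v$ and its neighbours. So it is mutually independent of the corresponding events for all other vertices, except the at most $\Delta^2$ within distance two of $v$. By the Local Lemma, we can fix $\theta$ so that every vertex owns at most $d$ arcs.

Now put
$$Y_v=\{c(u): v\to u\text{ is an arc owned by }v\},\qquad Z_v=\{c(u): u\to v\text{ is an arc owned by }v\}.$$
These sets are disjoint by $(\ast)$, and $|Y_v|+|Z_v|\le\min(d,\Delta)$. A uniformly random subset of $[k]$ therefore fits $v$ with probability at least $2^{-d}$. The union bound of Step 3 gives a family $\mathcal S$ of at most $\lceil L2^d\rceil$ sets such that every $v$ is fitted by some $S_v\in\mathcal S$.

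Let $H$ have vertex set $[k]\times\{0,1\}\times\mathcal S$. For two triples with different labels, the rule above names one of them as the owner, using only their labels and bits. Join the two triples by an arc. It leaves the owner if the owner's set contains the other triple's label, and enters the owner otherwise.

Map $v$ to $(c(v),\theta(v),S_v)$. Suppose that $v$ owns the arc between $u$ and $v$. Then the image of $v$ owns the arc between the two images, and $c(u)\in S_v$ holds exactly when $v\to u$. So the map is a homomorphism, and $\chi_p(G)\le2k\lceil L2^d\rceil$.

The last statement of Theorem 2 follows from this bound, inequality (1) and the lower bounds in Section 3. ∎
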